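\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\def\qed{\hfill$\Box$\medskip}
\def\ee{\varepsilon}
\def\cL{\mathcal{L}}
\def\bP{\mathbf{P}}
\def\bE{\mathbf{E}}
\def\PL{\mathbf{P}_{\mathcal L}}
\def\EL{\mathbf{E}_{\mathcal L}}
\def\1{\mathbf{1}}

\begin{document}
\title{\bf A short proof of the asymptotics of the quenched survival probability
of a killed branching random walk in random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract}: Consider a supercritical branching random walk in an
i.i.d.\ environment indexed by time, killed above a random barrier whose slope exceeds
the critical one by $\ee$. Lv and Hong (2024) proved that its quenched survival
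probability satisfies $\sqrt\ee\log\varrho_\cL(\ee)\to\gamma<0$ in probability, almost
surely and in $L^p$, under moment conditions. We give a short proof of their whole
theorem. Both bounds come from keeping particles in a strip of constant width for all
time, and each reduces to one series of products of i.i.d.\ random variables. The proof
uses no auxiliary branching process, no strong approximation and no small deviation
theorem for random walks. It also needs fewer hypotheses and gives better rates.

\section{Introduction}
\subsection{Model}
Let $\cL=(\cL_n)_{n\ge1}$ be an i.i.d.\ sequence of laws of point processes on
$\mathbb R$. The population starts from one particle $\phi$ at the origin. Given $\cL$,
particles reproduce independently: a particle $u$ of generation $|u|=n-1$ has $N(u)$
children, whose displacements $\zeta_1(u),\dots,\zeta_{N(u)}(u)$ have joint law $\cL_n$.
We write $V(u)$ for the position of $u$ and $u_i$ for its ancestor in generation $i$.
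The quenched law is $\PL$, and the annealed law $\bP$ also averages over $\cL$. This is
the branching random walk in random environment (BRWre) of \cite{BK}. A deterministic
environment gives the usual branching random walk (BRW).

For $|u|=n-1$ put
$\kappa_n(\theta):=\log\EL\sum_{i\le N(u)}e^{-\theta\zeta_i(u)}$, and let
$\kappa:=\bE\kappa_1$. We always assume that, for some $0<\vartheta<\bar\theta$,
\begin{equation}\label{basic}
\kappa(0)\in(0,\infty),\qquad \kappa(\bar\theta)<\infty,\qquad
\kappa(\vartheta)=\vartheta\kappa'(\vartheta).
\end{equation}
With $K_n:=\sum_{i\le n}\kappa_i(\vartheta)$, the quenched survival probability is
\[
\varrho_\cL(\ee):=\PL\big(\text{some infinite line of descent $(u_i)$ has }
V(u_i)\le-\vartheta^{-1}K_i+\ee i\text{ for all }i\big).
\]

\subsection{Earlier work on the barrier problem of BRW}
Biggins et al.\ \cite{BLSW} found the critical slope of a linear barrier. Gantert, Hu
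and Shi \cite{GHS} proved that at distance $\ee$ from this slope the survival probability
is $\exp\{-(c+o(1))/\sqrt\ee\}$. They apply Mogul'ski\u{\i}'s estimate \cite{Mog} up to
a time of order $\ee^{-3/2}$ and reach infinite time through an embedded Galton--Watson
process; see also Mallein \cite{M17,M18}. B\'erard and Gou\'er\'e \cite{BG} gave an
analytic proof for binary branching with bounded steps. For branching Brownian motion
one can compute explicitly in a strip, as in \cite{Kes,BBS,HHK}.

\subsection{Earlier work on the barrier problem of BRWre}
Mallein and Mi{\l}o\'s \cite{MM} showed that the leftmost particle follows
$-\vartheta^{-1}K_n$ up to a logarithmic term, which explains the form of the barrier.
Lv and Hong determined when survival is possible \cite{LHbar}, and then found the limit
of $\sqrt\ee\log\varrho_\cL(\ee)$ in \cite{LH}. Theirs is the only proof of this limit
that we know. It constructs three auxiliary branching processes in random environment.
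It also relies on Sakhanenko's strong approximation, a quenched small deviation theorem
\cite{LHsd}, an invariance principle \cite{LHip}, and an extension of a long moment
estimate from \cite{Lvext}.

We use none of these results. From this series of papers we take only the theorem of
\cite{Lv} on two Brownian motions, which defines the limiting constant.

\subsection{Organization}
Section 2 contains the assumptions, the theorem and the idea of the proof. Sections 3
and 4 give the upper bound, and Sections 5--7 give the lower bound. Section 8 deduces
the almost sure and $L^p$ statements.

\section{Main result}
\subsection{Assumptions}
Write $N,\zeta_i$ for $N(\phi),\zeta_i(\phi)$, and set
\[
\sigma^2:=\bE\big[(\kappa_1(\vartheta)-\vartheta\kappa_1'(\vartheta))^2\big],\qquad
\sigma_*^2:=\vartheta^2\bE\kappa_1''(\vartheta).
\]
{\bf(A1)} For some $\lambda_0>3$ and $\lambda_1,\lambda_2>2$,
\[
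\bE|\kappa_1(\vartheta)-\vartheta\kappa_1'(\vartheta)|^{\lambda_0}
+\bE\Big[\Big(\EL\sum_{i\le N}|\zeta_i+\kappa_1'(\vartheta)|^{\lambda_2}
e^{-\vartheta\zeta_i-\kappa_1(\vartheta)}\Big)^{\lambda_1}\Big]<\infty.
\]
{\bf(A2)} For some $\lambda_3>3$ and $\lambda_4>0$, the variables
$\kappa_1(\vartheta)$, $\kappa_1(\vartheta+\lambda_4)$ and $\log^+\EL N^2$ belong to
$L^{\lambda_3}(\bP)$.

\smallskip\noindent
{\bf(A3$'$)} For some $\Lambda>1$ and $\lambda_6>2$, both variables
\[
e_1^\pm:=\EL\Big[\1_{\{N\le\Lambda\}}\sum_{i\le N}
\1_{\{\pm(\vartheta\zeta_i+\kappa_1(\vartheta))\in[1/\Lambda,\Lambda]\}}\Big]
\]
satisfy $\log^-e_1^\pm\in L^{\lambda_6}(\bP)$. Moreover, there is $\nu_0>2$ with
\[
\nu_0\in[\lambda_6-1,\lambda_6),\qquad
\min\{\lambda_0/2,\lambda_1,\lambda_3/2\}>\lambda_6/(\lambda_6-\nu_0).
\]

Conditions (A1) and (A2) are those of \cite{LH}. Condition (A3) of \cite{LH} consists of
(A3$'$), with $\Lambda=|\lambda_5|$, and two requirements that we do not need. These are
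the inequality $\sigma^2/\sigma_*^2<(\lambda_2-2)/(\lambda_0-2)$ and one further moment
condition, of order $\lambda_7$.

\subsection{Main results}
Let $B,W$ be independent standard Brownian motions started at $0$, under a law
$\mathbb P$.

\medskip\noindent{\bf Theorem I (\cite[Theorem 2.1]{Lv}).}
\emph{There is a function $\hat\gamma:\mathbb R\to(0,\infty)$ with the following
property. Let $a<a_0\le b_0<b$, $a\le a'<b'\le b$ and $f=B-\beta W$. As $D\to\infty$,
both
\begin{gather*}
-\frac1D\log\sup_{x}\mathbb P\big(a\le x+f\le b\text{ on }[0,D]\,\big|\,W\big),\\
-\frac1D\log\inf_{x\in[a_0,b_0]}
\mathbb P\big(a\le x+f\le b\text{ on }[0,D],\ x+f(D)\in[a',b']\,\big|\,W\big)
\end{gather*}
converge to $\hat\gamma(\beta)/(b-a)^2$, almost surely and in $L^1$.}

\medskip
From now on $f:=\sigma_*B+\sigma W$. By scaling, the limit in Theorem I for this process
is $\gamma_\sigma/(b-a)^2$, where\footnote{The definition of $\gamma_\sigma$ in \cite{LH}
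has $\sigma^2/\sigma_*^2$ as the argument of $\hat\gamma$. This is a misprint: the proof
of Proposition 6.1 there uses $\gamma_\sigma$ as the rate for $\sigma_*B+\sigma W$, as we
do.}
\[
\gamma_\sigma:=\sigma_*^2\,\hat\gamma(\sigma/\sigma_*).
\qquad\text{Put}\quad g:=\sqrt{\gamma_\sigma},\quad\gamma:=-g/\sqrt\vartheta .
\]

\begin{theorem}\label{main}
Assume \eqref{basic} and $\sigma^2+\sigma_*^2<\infty$; the latter follows from
{\rm(A1)}.

{\rm(1)} For each $x>0$ there is $c>0$ such that
$\bP(\sqrt\ee\log\varrho_\cL(\ee)>\gamma+x)\le e^{-c/\sqrt\ee}$ for small $\ee$.

{\rm(2)} $\varlimsup_{\ee\downarrow0}\sqrt\ee\log\varrho_\cL(\ee)\le\gamma$ almost
surely, and $\varlimsup_{\ee\downarrow0}\bE[\sqrt\ee\log\varrho_\cL(\ee)]\le\gamma$.

\noindent Assume in addition {\rm(A1)}, {\rm(A2)} and {\rm(A3$'$)}, and let
$0<p<\nu_0-2$.

{\rm(3)} For each $x>0$ there are $C,\ee_0>0$ such that
\begin{equation}\label{rate}
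\bP(\sqrt\ee\log\varrho_\cL(\ee)<\gamma-y)\le C(\sqrt\ee/y)^p
\qquad(y\ge x,\ \ee\le\ee_0).
\end{equation}

{\rm(4)} $\varliminf_{\ee\downarrow0}\sqrt\ee\log\varrho_\cL(\ee)\ge\gamma$ almost surely.

{\rm(5)} $\varlimsup_{\ee\downarrow0}\bE|\sqrt\ee\log\varrho_\cL(\ee)|^p<\infty$.

{\rm(6)} $\sqrt\ee\log\varrho_\cL(\ee)\to\gamma$ in $L^p$ as $\ee\downarrow0$.
\end{theorem}

Each item implies the item with the same number in \cite[Theorem 2.1]{LH}. There, (2)
and (4) carry extra moment conditions, and (5) and (6) are stated for
$p<\min(\lambda_8,\nu_0)-2$, where $\lambda_8=\min(\lambda_3,\lambda_7)$. Item (3) there
asserts, for some $\nu>\nu_0$ and all $\lambda\in(2,\lambda_8)$, the rate
$O(\ee^{\theta/2})$ with
\[
\theta=\big(\min(\lambda_8,1+\nu)-2\big)\Big(1-\frac2{\min(\lambda,\nu)}\Big)
\le\frac{(\nu-1)(\nu-2)}\nu .
\]
The right side is less than $\nu_0-2$ for $\nu$ close to $\nu_0$, so this rate follows
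from \eqref{rate}.

\subsection{The outline of the proof}
Put $U(u):=\vartheta V(u)+K_{|u|}$. Let $\rho(h)$ be the quenched probability that some
infinite line of descent has $U(u_i)\le i/h^2$ for all $i$. Then $\rho$ is nonincreasing,
and for $h=(\vartheta\ee)^{-1/2}$,
\begin{equation}\label{dict}
\varrho_\cL(\ee)=\rho(h),\qquad
\sqrt\ee\log\varrho_\cL(\ee)-\gamma=\sqrt\ee\,\big(\log\rho(h)+gh\big).
\end{equation}
Take a strip of width $dh$ along the barrier, and cut time into blocks of length $Dh^2$.
In one block the barrier rises by $D$, which gains a factor $e^D$ in the many-to-one
formula. Staying in the strip costs a factor of about $e^{-Dg^2/d^2}$, independently from
block to block.

If $d<g$, the cost wins. The expected numbers of particles that leave through the bottom
of the strip then form a convergent series, and $\rho(h)\le e^{-dh+o(h)}$.

If $d>g$, the gain wins. We weight each line of descent by the density of a walk that is
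conditioned, one block at a time, to stay in the strip. The total weight is a martingale
whose $L^{1+s}$ norm is bounded by a convergent series, and $\rho(h)\ge e^{-dh-o(h)}$ up
to a small entrance cost. As the time horizon is infinite from the start, nothing has to
be restarted. The one further ingredient is a tail bound for the cost of a block, which
we get by steering the walk towards the origin.

Several of these ideas have a history. The strip of critical width and its additive
martingale are familiar for branching Brownian motion \cite{Kes,BBS,HHK}, where an
explicit eigenfunction is available; the blockwise conditioning replaces that
eigenfunction. Blocks of diffusive length go back to \cite{Mog}, and their quenched use
to \cite{LHsd}. Weighting lines of descent by a flow is the method of Lyons \cite{Ly};
see also \cite{BK}. The $L^{1+s}$ computation is the spine argument of \cite{LPP,HH}.

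\section{Preparation 1: The associated walk}
Under $\PL$, let $(T_n)$ start at $0$ and have independent increments, with
\[
\EL F(T_n-T_{n-1})=\EL\sum_{i\le N(u)}e^{-\vartheta\zeta_i(u)-\kappa_n(\vartheta)}
F\big(\vartheta\zeta_i(u)+\kappa_n(\vartheta)\big),\qquad|u|=n-1.
\]
Induction on $n$ gives the many-to-one formula: for measurable $F\ge0$,
\begin{equation}\label{mto}
\EL\sum_{|u|=n}F(U(u_1),\dots,U(u_n))=\EL\big[e^{T_n}F(T_1,\dots,T_n)\big].
\end{equation}
Let $M_n$ and $\Gamma_n$ be the quenched mean and variance of $T_n$. Under $\bP$ they are
random walks, with $M_1=\kappa_1(\vartheta)-\vartheta\kappa_1'(\vartheta)$ and
$\Gamma_1=\vartheta^2\kappa_1''(\vartheta)$. Convexity lets us differentiate $\kappa$
under the expectation, so
\[
\bE M_1=0,\qquad\bE M_1^2=\sigma^2,\qquad\bE\Gamma_1=\sigma_*^2 .
\]
Also $\sigma_*>0$, since otherwise $\kappa_1$ is affine and
$\kappa(\vartheta)-\vartheta\kappa'(\vartheta)=\kappa(0)>0$. We extend $T$ and $M$ to
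real times by linear interpolation.

The next lemma is a soft form of the invariance principle in \cite{LHip}. It needs only
the classical theorem of Donsker and Prokhorov \cite{Pro}: if $\xi_i$ are independent and
centred, $n^{-1}\sum_{i\le n}\mathbb E\xi_i^2\to\tau^2$, and Lindeberg's condition holds,
then their diffusively rescaled partial sums converge weakly to $\tau B$.

\begin{lemma}\label{inv}
Assume $\sigma^2+\sigma_*^2<\infty$. Fix $D>0$ and $b\in\{0,1\}$, and put
$f_h(t):=h^{-1}(T_{h^2t}-bt)$ for $t\in[0,D]$. Let $I$ be a compact interval and let
$\psi:[0,1]\to\mathbb R$ be continuous and nondecreasing. For $O$ open and $F$ closed in
$C[0,D]$,
\begin{align}
\varliminf_{h\to\infty}\bE\,\psi\Big(\inf_{x\in I}\PL(x+f_h\in O)\Big)
&\ge\mathbb E\,\psi\Big(\inf_{x\in I}\mathbb P(x+f\in O\,|\,W)\Big),\label{open}\\
\varlimsup_{h\to\infty}\bE\,\psi\Big(\sup_{x\in I}\PL(x+f_h\in F)\Big)
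&\le\mathbb E\,\psi\Big(\sup_{x\in I}\mathbb P(x+f\in F\,|\,W)\Big).\label{closed}
\end{align}
\end{lemma}
{\bf Proof of Lemma \ref{inv}.}
Let $\xi_i$ be the increments of $T-M$. By the strong law of large numbers, almost surely
$\Gamma_n/n\to\sigma_*^2$ and, for every integer $A$,
\[
\frac1n\sum_{i\le n}\EL[\xi_i^2;|\xi_i|>A]\longrightarrow\bE[\xi_1^2;|\xi_1|>A].
\]
The limit tends to $0$ as $A\to\infty$, which gives Lindeberg's condition. Hence the
quenched law of $h^{-1}(T-M)_{h^2\cdot}$ converges almost surely to the law of
$\sigma_*B$. The remaining part of $f_h$ is a function of $\cL$ and converges in
distribution to $\sigma W$. Translation of a probability measure on $C[0,D]$ by a
function is jointly continuous. So the quenched law of $f_h$, viewed as a random measure,
converges in distribution to $\mathbb P(f\in\cdot\,|\,W)$.

The map $(\mu,x)\mapsto\mu(O-x)$ is lower semicontinuous. As $I$ is compact, so is
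$\mu\mapsto\inf_{x\in I}\mu(O-x)$. In the same way $\mu\mapsto\sup_{x\in I}\mu(F-x)$ is
upper semicontinuous. The portmanteau theorem gives both claims.\qed

Below, $b=1$ unless stated otherwise, $h$ and $D$ are positive integers, and
\[
n:=Dh^2,\qquad\widetilde T_i:=T_i-i/h^2 .
\]
\emph{Block $j$} is the set of times $(j-1)n<i\le jn$. Constants $C$ may change from line
to line and never depend on $h$.

\section{Proof of Theorem \ref{main} (1)}
Fix $d\in(0,g)$ and let $F:=\{\omega\in C[0,D]:-d\le\omega\le0\}$. Put
$p_*:=\sup_{x\in[-d,0]}\mathbb P(x+f\in F\,|\,W)$. Since $g^2/d^2>1$, Theorem I gives a
$D$ with $\mathbb E\log(e^Dp_*)<0$. As $(z^s-1)/s$ decreases to $\log z$ when
$s\downarrow0$, we can fix $s\in(0,1)$ with $\mathbb E(e^Dp_*)^s<1$.

Let $p_j$ be the quenched probability that $\widetilde T$ stays in $[-dh,0]$ during block
$j$, maximized over its position in $[-dh,0]$ at time $(j-1)n$. The $p_j$ are i.i.d., and
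\eqref{closed} gives
\begin{equation}\label{contract}
\varlimsup_{h\to\infty}\bE(e^Dp_1)^s<1.
\end{equation}

Put $\pi_i:=\PL(\widetilde T_k\in[-dh,0]\text{ for all }k\le i)$. Along a surviving line,
$U(u_i)-i/h^2$ either falls below $-dh$ for a first time $i\le m$, or stays in $[-dh,0]$
up to time $m$. By \eqref{mto},
\[
\rho(h)\le e^{-dh}\sum_{i=1}^m e^{i/h^2}\pi_{i-1}+e^{m/h^2}\pi_m .
\]
Let $m\to\infty$. If the series converges, the last term tends to $0$. For $i$ in block
$j+1$, the Markov property gives $\pi_{i-1}\le p_1\cdots p_j$. So in all cases
\[
\rho(h)\le ne^{D-dh}\sum_{j\ge0}\prod_{l=1}^j(e^Dp_l).
\]
By the subadditivity of $z\mapsto z^s$ and \eqref{contract},
$\bE\rho(h)^s\le Ch^2e^{-sdh}$ for large integers $h$. By monotonicity the same holds for
large real $h$. Therefore
\[
\bP\big(\log\rho(h)+gh>xh\big)\le Ch^2e^{-s(d-g+x)h}.
\]
Taking $d>g-x$ and using \eqref{dict} proves (1).\qed

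\section{Preparation 2: Some moment bounds}
From now on we assume (A1), (A2) and (A3$'$), and we put
\[
q:=\nu_0,\qquad s:=\lambda_4/(\vartheta+\lambda_4)\in(0,1).
\]
Define $e_i^\pm$ from $\cL_i$ as in (A3$'$). For $|u|=i-1$, set
\[
c_i:=\Lambda+\log^-e_i^++\log^-e_i^-,\qquad
\alpha_i:=\EL\Big[N(u)^s\sum_{k\le N(u)}e^{-\vartheta\zeta_k(u)-\kappa_i(\vartheta)}\Big].
\]
The definition of $T$ and the inequality $1/\Lambda\ge e^{-\Lambda}$ give, respectively,
\begin{gather}
\PL\big(\pm(T_i-T_{i-1})\in[1/\Lambda,\Lambda]\big)
\ge e^{-\Lambda}e_i^\pm\ge e^{-c_i},\label{step}\\
\PL\big(u\text{ has a child $v$ with }U(v)\le U(u)-1/\Lambda\big)
\ge e_i^-/\Lambda\ge e^{-c_i}.\label{child}
\end{gather}
H\"older's inequality gives
$\sum_ke^{-\vartheta\zeta_k}\le N^s(\sum_ke^{-(\vartheta+\lambda_4)\zeta_k})^{1-s}$, and
then
\[
\alpha_1\le(\EL N^2)^s\,e^{(1-s)\kappa_1(\vartheta+\lambda_4)-\kappa_1(\vartheta)}.
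\]
Since $\lambda_6/(\lambda_6-q)=1+q/(\lambda_6-q)\ge q+1$, the assumptions imply
\begin{equation}\label{mom}
\bE|M_1|^{2q+2}+\bE\Gamma_1^{q+1}+\bE(\log^+\alpha_1)^{q+1}+\bE c_1^q<\infty .
\end{equation}
These are the only moments we use.

We recall the inequality of Rosenthal \cite{Ros}, combined with that of Doob. For
independent centred $\xi_i$ and $r\ge2$,
\begin{equation}\label{ros}
\mathbb E\max_{j\le m}\Big|\sum_{i\le j}\xi_i\Big|^r
\le C_r\Big[\Big(\sum_{i\le m}\mathbb E\xi_i^2\Big)^{r/2}
+\sum_{i\le m}\mathbb E|\xi_i|^r\Big].
\end{equation}
The following bound is classical. We include its proof because we need the constant to be
uniform.

\begin{lemma}\label{sup}
Let $r>1$ and $\delta>0$. Let $Z_i\ge0$ be i.i.d.\ with $\mathbb EZ_1\le\mu$ and
$\mathbb EZ_1^r\le A$. There is $C=C(r,\delta,A)$ such that
\[
\mathbb P\Big(\sup_{j\ge0}\big(Z_1+\dots+Z_j-(\mu+\delta)j\big)>y\Big)\le Cy^{1-r}
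\qquad(y>0).
\]
\end{lemma}
{\bf Proof of Lemma \ref{sup}.}
We may suppose $\delta\le1\le y$. Let $m\ge1$ be real. Outside an event of probability at
most $Am^{1-r}$, we have $Z_i=Z_i\wedge m$ for all $i\le m$. Apply \eqref{ros} with
exponent $2r$ to $\xi_i=Z_i\wedge m-\mathbb E(Z_i\wedge m)$. Its right side is at most
$C(m^r+m^{(3-r)r}+m^{1+r})\le Cm^{1+r}$. By Markov's inequality,
\[
\mathbb P\Big(\max_{j\le m}(Z_1+\dots+Z_j-\mu j)>\delta m/2\Big)\le Cm^{1-r}.
\]
The event in the lemma implies this event for one of $m=y,2y,4y,\dots$. Summing over these
values finishes the proof.\qed

In particular, with $\bar c:=\bE c_1+1$ and
$H_0:=\sup_{j\ge0}(c_1+\dots+c_j-\bar cj)$,
\begin{equation}\label{H0}
c_1+\dots+c_j\le\bar cj+H_0\quad\text{for all }j,\qquad\bP(H_0>y)\le Cy^{1-q}.
\end{equation}

\section{Preparation 3: The cost of one block}
Fix $\eta>0$ and $D$, and put $d:=g+2\eta$. Define
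\begin{equation}\label{defX}
O:=\{\omega\in C[0,D]:-d<\omega<2\eta,\ |\omega(D)|<\eta\},\qquad
X:=-\log\inf_{|x|\le\eta}\PL(x+f_h\in O).
\end{equation}

\begin{lemma}\label{tail}
There is $C$ such that $\bP(X>t)\le Ct^{1-q}$ for all large $h$ and all $t>0$.
\end{lemma}
{\bf Proof of Lemma \ref{tail}.}
We have $|\widetilde T_i-T_i|\le D$ for $i\le n$. So it is enough to bound from below,
uniformly in $|y|\le\eta h$, the quenched probability of
\begin{equation}\label{goal}
\max_{i\le n}|y+T_i|<2\eta h-D,\qquad|y+T_n|<\eta h-D .
\end{equation}
We shall cut time into about $t$ pieces and pay a constant for each.

\emph{Step 1: good and bad pieces.} Cut time into pieces of length $\ell$, and let
$c\in(0,1/2)$. Call the first piece \emph{good} if both events
\begin{equation}\label{push}
\Big\{\max_{i\le\ell}|T_i|<2\sqrt\ell,\ \ \pm T_\ell>\sqrt\ell\Big\}
\end{equation}
have quenched probability greater than $c$, and \emph{bad} otherwise. In either case,
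Kolmogorov's inequality gives
\begin{equation}\label{free}
\PL\Big(\max_{i\le\ell}|T_i|\le R_1\sqrt\ell\Big)\ge\frac34,\qquad
R_1:=\ell^{-1/2}\Big(\max_{i\le\ell}|M_i|+2\sqrt{\Gamma_\ell}\Big).
\end{equation}
Make the same definitions for piece $j$, using the increments in that piece, and put
\[
Z_j:=(1+R_j)\1_{\{\text{piece $j$ is bad}\}}.
\]
The $Z_j$ are i.i.d.\ functions of the environment. By \eqref{mom}, \eqref{ros} and
Jensen's inequality, $\bE(1+R_1)^{2q+2}$ is bounded uniformly in $\ell$.

Wiener measure has full support, so
$\mathbb P(\max_{[0,1]}|f|<2,\ \pm f(1)>1\,|\,W)>0$ almost surely. Apply \eqref{open} on
the time interval $[0,1]$ at scale $\sqrt\ell$, with $b=0$, $I=\{0\}$ and
$\1_{[2c,1]}\le\psi\le\1_{(c,1]}$. It shows that
$\varlimsup_{\ell\to\infty}\bP(\text{piece 1 is bad})$ tends to $0$ with $c$. By the
Cauchy--Schwarz inequality we can fix $c$ and $\ell_0\ge1$ so that $\bE Z_1\le1/4$ for all
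$\ell\ge\ell_0$.

\emph{Step 2: steering when $t\le n/\ell_0$.} Let $t\ge1$ and put
\[
\ell:=\lceil n/t\rceil\ge\ell_0,\qquad k:=\lceil n/\ell\rceil,\qquad
a:=\eta h/\sqrt\ell .
\]
Then $t/2\le k\le2t$ and $\eta^2t/(2D)\le a^2\le\eta^2t/D$. So there is $t_0=t_0(\eta,D)$
such that $k\ge2a$ and $a>2D+10$ when $t\ge t_0$, which we assume.

In each of the first $k$ pieces we impose one event on the increments. In a good piece we
impose the event \eqref{push} that points from the current value of $y+T$ towards $0$
(either one if that value is $0$). In a bad piece we impose the event in \eqref{free}. By
the Markov property, all $k$ events occur with quenched probability at least $c^k$.

When they occur, $|y+T|/\sqrt\ell$ is at most $z_j$ at the end of piece $j$, and at most
$z_j+3$ throughout that piece, where
\[
z_0:=a,\qquad z_j:=\max\{z_{j-1}+Z_j-1,\,2\}.
\]
This is Lindley's recursion from queueing theory. Consider the environment event
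\[
E:=\Big\{\sum_{l=i+1}^j(Z_l-\tfrac12)\le\frac a2\ \text{ for all }0\le i<j\le k\Big\}.
\]
Lemma \ref{sup} with $r=2q+2$ and $\mu=\delta=1/4$, and a union bound over $i$, give
\[
\bP(E^c)\le Cka^{-2q-1}\le Ct^{1-q}.
\]
On $E$, unfolding the recursion gives, for $1\le j\le k$,
\[
z_j=\max\Big\{a+\sum_{l=1}^j(Z_l-1),\ 2+\max_{1\le i\le j}\sum_{l=i+1}^j(Z_l-1)\Big\}
\le\frac a2+\max\Big\{a-\frac j2,\,2\Big\}.
\]
Hence $z_j+3<2a-D$ for all $j\le k$, and $z_k+3\le a/2+5<a-D$. Time $n$ lies in piece $k$,
so \eqref{goal} holds. Thus $X\le2t\log(1/c)$ on $E$.

\emph{Step 3: steering when $t>n/\ell_0$.} Now require every single step to point towards
$0$ and to have length in $[1/\Lambda,\Lambda]$. Then
$|y+T_i|\le\max\{\eta h-i/\Lambda,\Lambda\}$, which implies \eqref{goal} for large $h$. By
\eqref{step} and \eqref{H0},
\[
X\le c_1+\dots+c_n\le\bar c\,\ell_0t+H_0,\qquad\bP(H_0>t)\le Ct^{1-q}.
\]

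Steps 2 and 3 give a constant $C'$ with $\bP(X>C't)\le Ct^{1-q}$ for all $t\ge t_0$ and
all large $h$. The lemma follows after enlarging $C$.\qed

\section{Proof of Theorem \ref{main} (3)}
Fix $x>0$ and $p\in(0,q-2)$. We show that, for large integers $h$,
\begin{equation}\label{low}
\bP\big(-\log\rho(h)>gh+y\big)\le Cy^{-p}\qquad(y\ge xh).
\end{equation}
Since $x$ is arbitrary and $\rho(h)\ge\rho(\lceil h\rceil)$, this extends to large real
$h$. It then gives \eqref{rate} by \eqref{dict}.

\emph{Step 1: choice of the blocks.} Choose $\eta>0$ with
$2\eta(1+\Lambda\bar c)\le x/4$, and let $d,O,X$ be as in \eqref{defX}. Apply Theorem I
with $[a,b]=[-g-\eta,3\eta/2]$, $[a_0,b_0]=[-\eta,\eta]$ and $[a',b']=[-\eta/2,\eta/2]$.
Since $b-a>g$, we can fix $D$ and $\delta>0$ with
\[
\mathbb E\Big[-\log\inf_{|z|\le\eta}\mathbb P(z+f\in O\,|\,W)\Big]\le D-4\delta .
\]
By \eqref{open} with $\psi=\max\{\log,-A\}$, we have
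$\varlimsup_h\bE(X\wedge A)\le D-4\delta$ for every $A>0$. By Lemma \ref{tail},
$\bE(X-A)^+\le CA^{2-q}$. So for large $h$, using Lemma \ref{tail} again,
\begin{equation}\label{EX}
\bE X\le D-3\delta,\qquad\bE X^{p+1}\le C .
\end{equation}
Let $X_j$ be the variable $X$ computed from the environment of block $j$. The $X_j$ are
i.i.d.\ and almost surely finite.

\emph{Step 2: the weights.} Fix the environment. Let $A_j$ be the event that
$-dh<\widetilde T_i<2\eta h$ throughout block $j$ and $|\widetilde T_{jn}|<\eta h$. Put
$G_0:=1$ and, for $i$ in block $j$,
\[
G_i:=G_{(j-1)n}\,
\frac{\PL(A_j\,|\,T_1,\dots,T_i)}{\PL(A_j\,|\,T_1,\dots,T_{(j-1)n})},
\]
with $G_i:=0$ if $G_{(j-1)n}=0$. The conditional probabilities are obtained by integrating
out the later increments, so $G_i$ is defined for every path of length $i$. If
$G_{(j-1)n}>0$, then $|\widetilde T_{(j-1)n}|<\eta h$ and the denominator is at least
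$e^{-X_j}$. Thus $(G_i)$ is a martingale, and
\begin{equation}\label{G}
G_i\le e^{X_j}G_{(j-1)n}\le e^{X_1+\dots+X_j}.
\end{equation}
Give each particle $v$ a weight, and sum the weights in each generation:
\[
w(v):=e^{-U(v)}G_{|v|}\big(U(v_1),\dots,U(v)\big),\qquad Y_m:=\sum_{|v|=m}w(v).
\]
By the definition of $T$ and the martingale property, the children of $v$ have total
weight $w(v)$ in conditional mean. In particular $\EL Y_m=1$.

If $w(v)>0$, then $-dh<U(v_k)-k/h^2<2\eta h$ for all $k\le|v|$. So for $|v|=i$ in block
$j$,
\begin{equation}\label{bi}
w(v)\le b_i:=\exp\{dh-(j-1)D+X_1+\dots+X_j\}.
\end{equation}
Also $w(v)\le e^{X_j}w(v')e^{-(U(v)-U(v'))}$ with $v'=v_{(j-1)n}$, by \eqref{G}. Taking
expectations one generation at a time, from generation $i$ backwards, gives
\begin{equation}\label{ai}
\EL\sum_{|v|=i}w(v)N(v_{i-1})^s\le e^{X_j}\alpha_i .
\end{equation}

\emph{Step 3: a moment of order $1+s$.} Label particles by words of integers in the usual
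way, and fix a word $u$ of length $m$. Let $\mathcal G_u$ be generated by the offspring
numbers and displacements of $u_0,\dots,u_{m-1}$. It determines whether $u$ is born. If so,
it determines the weights of $u$ and of the siblings of $u_1,\dots,u_m$. Every other
particle of generation $m$ is one of these siblings or descends from one. On the event
that $u$ is born, \eqref{bi} gives
\[
\EL[Y_m\,|\,\mathcal G_u]
=w(u)+\sum_{i=1}^m\ \sum_{v\text{ sibling of }u_i}w(v)\le\sum_{i=1}^mN(u_{i-1})b_i .
\]
By Jensen's inequality and the subadditivity of $z\mapsto z^s$,
\begin{align}
\EL Y_m^{1+s}=\EL\sum_{|u|=m}w(u)Y_m^s
&\le\sum_{i=1}^mb_i^s\,\EL\sum_{|u|=m}w(u)N(u_{i-1})^s\notag\\
&=\sum_{i=1}^mb_i^s\,\EL\sum_{|v|=i}w(v)N(v_{i-1})^s .\label{Ys}
\end{align}

Let $\rho^*$ be the quenched probability that some infinite line of descent has
$U(u_i)\le2\eta h+i/h^2$ for all $i$. The tree is locally finite, so K\"onig's lemma gives
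$\rho^*\ge\lim_m\PL(Y_m>0)$. H\"older's inequality gives
$1=(\EL Y_m)^{1+s}\le\PL(Y_m>0)^s\,\EL Y_m^{1+s}$. With \eqref{bi}--\eqref{Ys} we obtain
the main inequality
\begin{equation}\label{key}
(\rho^*)^{-s}\le e^{s(dh+D)}\sum_{j\ge1}e^{s(X_1+\dots+X_j-jD)}\,e^{X_j}
\sum_{i\in\text{block }j}\alpha_i .
\end{equation}

\emph{Step 4: the size of the series.} Put
\[
H_1:=\sup_{j\ge0}\big(X_1+\dots+X_j-(D-2\delta)j\big),\qquad
H_2:=\sup_{j\ge1}\Big(X_j+\max_{i\in\text{block }j}\log^+\alpha_i-s\delta j\Big).
\]
The $j$th term of the series in \eqref{key} is at most $ne^{sH_1+H_2-s\delta j}$. Hence
\begin{equation}\label{star}
-\log\rho^*\le dh+C\log h+H_1+H_2/s .
\end{equation}
Lemma \ref{sup} and \eqref{EX} give $\bP(H_1>y)\le Cy^{-p}$. A union bound, with Lemma
\ref{tail} and \eqref{mom}, gives
\[
\bP(H_2>y)\le C\sum_{j\ge1}\big[(y+j)^{1-q}+n(y+j)^{-q-1}\big]
\le C\big(y^{2-q}+h^2y^{-q}\big).
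\]

\emph{Step 5: moving away from the barrier.} Let $k:=\lceil2\eta\Lambda h\rceil$. By
\eqref{child}, with quenched probability at least $e^{-(c_1+\dots+c_k)}$ some particle $v$
of generation $k$ has $U(v_i)\le-i/\Lambda$ for all $i\le k$. Such a particle has not been
killed, and $U(v)\le-2\eta h$. Apply \eqref{star} to the subtree of the first such
particle. Its environment $(\cL_{k+i})_{i\ge1}$ has the same law as $\cL$. With $H_1,H_2$
computed from this environment, \eqref{H0} gives
\begin{align*}
-\log\rho(h)&\le\bar ck+dh+C\log h+H_0+H_1+H_2/s\\
&\le gh+xh/2+H_0+H_1+H_2/s
\end{align*}
for large $h$, by the choice of $\eta$. For $y\ge xh$, the probability in \eqref{low} is
therefore at most $\bP(H_0+H_1+H_2/s>y/2)$. By the three tail bounds this is at most
$Cy^{-p}$.\qed

\section{Proofs of Theorem \ref{main} (2) and (4)--(6)}
Write $Q_\ee:=\sqrt\ee\log\varrho_\cL(\ee)\le0$.

\medskip\noindent{\bf Proof of Theorem \ref{main} (2) and (4).}
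Let $\ee_k:=k^{-A}$, with $A=2$ for (2) and $A=4/p$ for (4). The bounds in (1) and (3),
respectively, are summable along this sequence. The Borel--Cantelli lemma gives the two
almost sure statements along $(\ee_k)$. For $\ee_{k+1}\le\ee\le\ee_k$, monotonicity of
$\varrho_\cL$ gives
\[
\sqrt{\ee_k/\ee_{k+1}}\;Q_{\ee_{k+1}}\le Q_\ee\le\sqrt{\ee_{k+1}/\ee_k}\;Q_{\ee_k}.
\]
Since $\ee_{k+1}/\ee_k\to1$, both statements hold as $\ee\downarrow0$. The bound on the
mean in (2) is Fatou's lemma applied to $-Q_\ee$.\qed

\noindent{\bf Proof of Theorem \ref{main} (5) and (6).}
The variable $(Q_\ee-\gamma)^+$ is bounded by $|\gamma|$, so it tends to $0$ in $L^p$ by
(1). Choose $p'\in(p,\nu_0-2)$. For each $x>0$ and small $\ee$, \eqref{rate} with exponent
$p'$ gives
\[
\bE\big[((\gamma-Q_\ee)^+)^p\big]\le x^p+C\ee^{p'/2}\int_x^\infty y^{p-1-p'}\,dy .
\]
Letting $\ee\downarrow0$ and then $x\downarrow0$ proves (6), and (5) follows.\qed

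\end{document}
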